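# Divergence of the Nonlinear Coefficient in Directed Percolation Depinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations divide driven interfaces in quenched disorder into two universality classes, according to whether the nonlinear coefficient $\lambda$ diverges at depinning. We prove the divergence for the bond model of directed percolation depinning in $(1+1)$ dimension. At the critical force, an interface of tilt $m$ moves with velocity at least $c|m|^{2-\epsilon}$, where $\epsilon>0$. Hence $\lambda$, measured from the tilt dependence of the velocity, grows at least as a negative power of the reduced force. The main step is to show that the edge speed of directed percolation vanishes with an exponent strictly larger than $1/2$.

---

A wetting front in paper and a domain wall in an impure magnet are both held by frozen disorder until the driving force $F$ passes a threshold $F_c$. Just above it the velocity behaves as $v_0\sim f^\theta$, with $f=(F-F_c)/F_c$. The usual coarse-grained description is the Kardar–Parisi–Zhang equation [1] with quenched noise,
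$$\partial_t h=F+\nu\nabla^2h+\lambda(\nabla h)^2+\eta(x,h).\tag{1}$$
The coefficient $\lambda$ is read off from the velocity at average tilt $m$ [2],
$$v(m)\simeq v_0+\lambda m^2.\tag{2}$$
If the nonlinear term is absent from (1) and the law of $\eta$ is shear invariant, then $v$ does not depend on $m$.

Amaral, Barabási and Stanley [3] applied this test numerically to five lattice models. In three of them, including those pinned by directed percolation (DP) paths [4], they found
$$\lambda\sim f^{-\phi},\qquad \phi\approx0.6 .\tag{3}$$
The other two showed no divergence, so they proposed two universality classes. Tang, Kardar and Dhar [5] traced (3) to a tilt-dependent threshold. Their scaling argument gives $\phi=2(\nu_\parallel-\nu_\perp)-\theta$, and later simulations and field theory support this picture [6]. The sign of $\phi$, however, rests on exponents known only numerically. Rigorous work has treated the existence of pinned and moving phases [7], and tilted thresholds in extreme regimes [8]. We know of no proof that $\lambda$ is unbounded.

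Here we prove a power-law divergence for the bond version of the DP models, which is the diode–resistor network of Ref. [9] with erosion of overhangs.

The *sites* are the points $(x,h)\in\mathbb Z^2$ with $x+h$ even, and bonds join $(x,h)$ to $(x+1,h\pm1)$. Each bond is independently *blocked* with probability $q=1-F$. The points with $x+h$ odd are *cells*. One bond separates the cell $(x,h)$ from each of $(x\pm1,h+1)$, and we say that these two bonds belong to the cell $(x,h)$. Column $x$ is wet up to its top cell $h(x,t)$, and
$$h(x,t+1)=\max\{h(x,t),\ h(x-1,t)+s_-,\ h(x+1,t)+s_+\}.\tag{4}$$
Here $s_\pm=-1$ if the bond of the top cell of column $x\pm1$ that faces column $x$ is blocked, and $s_\pm=+1$ otherwise. The rule is monotone in the heights and under unblocking of bonds. We set $F_c=1-q_c$, where $q_c$ is the bond DP threshold.

To impose a tilt, let $h(x,0)$ be the highest cell with $h\le -mx$. Let $v^-(m,F)$ and $v^+(m,F)$ be the lower and upper limits of $Eh(0,t)/t$.

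**Theorem.** *There are $\epsilon,\kappa,c,C>0$ such that, for $0<|m|\le1$ and $F<1$,*
$$v^-(m,F)\ge \tfrac14F_c\,\bigl(F-F_c+c|m|^{2-\epsilon}\bigr),\tag{5}$$
$$v^+(0,F)\le Cf^{\kappa}\qquad(F>F_c).\tag{6}$$

Following (2), put $\lambda(m,F)=[v^-(m,F)-v^+(0,F)]/m^2$. Let $m_f$ be a large constant times $f^{\kappa/(2-\epsilon)}$. For small $f>0$, Eqs. (5) and (6) give
$$\lambda(m,F)\ge c|m|^{-\epsilon}\quad(m_f\le|m|\le1),\qquad \lambda(m_f,F)\ge cf^{-\kappa\epsilon/(2-\epsilon)}.\tag{7}$$

The main work is a statement about DP alone. A *path* will mean a left-to-right path of blocked bonds, viewed as a function of $x$. Let $r_n$ be the greatest height in column $n$ reached from the sites $h\le0$ of column $0$. The edge speed is $m_c(q)=\inf_n Er_n/n$ [10]. We shall show that
$$m_c(q)\le C(q-q_c)^{1/(2-\epsilon)}.\tag{8}$$
Lemmas 1–4 prove (8), and Lemma 5 converts it into (5).

First we collect crossing estimates. Paths that change order meet at a site, so the maximum and minimum of two paths are paths. We use the Harris and van den Berg–Kesten (BK) inequalities, and suppress the rounding of box sides. A box $\ell\times w$ has length $\ell$ and height $w$. A path inside it may cross it *lengthwise*, *upward* or *downward*.

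Duminil-Copin, Tassion and Teixeira [11, Theorem 1.3] proved that at $q_c$ there are integers $w_n$ and $c>0$ such that, for large $n$, each of the following has probability in $[c,1-c]$:

- a lengthwise crossing of $3n\times w_n$, or of $n\times3w_n$;
- an upward crossing of $3n\times w_n$, or of $n\times3w_n$.

It follows that at $q_c$
$$P(r_n\ge w_n)\ge c,\qquad P(r_n\le-w_n)\ge c,\qquad E\max_{x\le3n}r_x\le Cw_n.\tag{9}$$
For the first bound, join lengthwise crossings of the bands $[-w_n,0]$ and $[w_n,2w_n]$ by an upward crossing. The second event holds if $[-2w_n,w_n]$ is not crossed lengthwise and neither $[-2w_n,-w_n]$ nor $[0,w_n]$ is crossed upward. For the third, reaching height $jw_n$ takes $j$ independent upward crossings.

Fix a small $c_1>0$ and a large $n_0$. In the spirit of Kesten's correlation length [12], call $q\ge q_c$ *critical up to $n$* if
$$E_qr_\ell-E_{q_c}r_\ell\le c_1w_\ell\qquad(n_0\le\ell\le n).\tag{10}$$
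The next lemma is known at $q_c$ [11,13].

**Lemma 1.** *Let $q$ be critical up to $n$, let $n_0\le\ell\le n$, and let $K\ge1$.*

*(a) The box $\ell\times Kw_\ell$ has no lengthwise crossing with probability at least $c_K>0$.*

*(b) It has an upward crossing with probability at most $Ce^{-cK}$.*

*(c) For some $\kappa_0>0$ and all $\Lambda\ge1$, we have $c\Lambda^{\kappa_0}\le w_{\Lambda\ell}/w_\ell\le C\Lambda^{1-\kappa_0}$.*

*(d) If $\ell$ is large in terms of $K$, a box with length in $[\ell,K\ell]$ and height in $[w_\ell,Kw_\ell]$ has each type of crossing with probability at least $c_K$.*

*Proof.* (a) Couple $q$ and $q_c$ monotonically. For small $c_1$, Markov's inequality with (9) and (10) gives $P_q(r_\ell\le-w_\ell/2)\ge c$. This event and a mirror image of it stop all paths from an interval of height $w_\ell/2$. Cover the left side of the box by such intervals and use Harris.

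(b) Take an upward crossing of $\ell\times(K+2)w_\ell$ and join it to lengthwise crossings of the bottom and top bands. This produces a translate of $\{r_\ell\ge Kw_\ell\}$. Since $E_qr_\ell^+\le Cw_\ell$, the upward crossing has probability at most $1/2$ for some fixed $K$. Now stack independent boxes.

(c) By (9), $w_\ell$ is comparable to $E_{q_c}r_\ell^+$, and to $w_{\ell'}$ for $\ell\le\ell'\le3\ell$. Filling in the sites below $r_\ell$ gives $r_{2\ell}\le r_\ell+r'_\ell$, with $r'_\ell$ an independent copy. With probability at least $c$, the two terms have opposite signs and size at least $w_\ell$. Thus $Er_{2\ell}^+\le(2-c)Er_\ell^+$ at $q_c$, which gives the upper bound. If $w_{\Lambda\ell}\le2w_\ell$, then by (a) the box $3\Lambda\ell\times w_{\Lambda\ell}$ is crossed lengthwise with probability at most $(1-c)^{3\Lambda}$. This is impossible for a fixed large $\Lambda$, and iteration gives the lower bound.

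(d) Two lengthwise crossings that share a stretch of columns are joined by an upward and a downward crossing, on that stretch, of a band containing both. Chaining boxes in this way gives the lengthwise bound. A staircase of boxes of scale $\ell/\Lambda$ climbs $c\Lambda w_{\ell/\Lambda}$ within $\ell$ columns. By (c), this exceeds $Kw_\ell$ for large $\Lambda$. ∎

We also need a correlation inequality. The statement and its proof are adapted from van den Berg, Häggström and Kahn [14].

**Lemma 2.** *Block bonds independently with arbitrary probabilities, and condition on a path from the origin to column $T$. Let $\pi$ and $\gamma$ be the lowest and highest such paths. Let $D$ be the set of sites of column $0$, below the origin, from which a path reaches column $T$. Then any two bounded functions that increase with $\pi$ and $\gamma$ and decrease with $D$ are positively correlated.*

*Proof.* Given $\gamma$, the bonds below it have their original law. So $(\pi,D)$ can be sampled from $\omega\cup\gamma$, where $\omega$ is a fresh set of blocked bonds. Likewise, given $\pi$, one can sample $\gamma$ from $\omega'\cup\pi$. Alternating these steps gives a Markov chain for $\gamma$ with the correct stationary law. It converges, because the highest possible path is reached in one step with positive probability.

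Enlarging $\omega$ lowers $\pi$ and enlarges $D$. Raising $\gamma$ to $\tilde\gamma$ does the opposite. Indeed, if $\tilde\pi$ is a path in $\omega\cup\tilde\gamma$, then $\min(\tilde\pi,\gamma)$ is a path in $\omega\cup\gamma$. Also, a path from below must meet $\gamma$ in order to reach $\tilde\gamma$. The other step is symmetric.

After any number of steps, our functions therefore increase with all the fields $\omega'$ and decrease with all the fields $\omega$. Apply Harris and pass to the limit. ∎

Let $\rho_n$ be the probability that a path from the origin reaches column $n$. To the best of our recollection, a supercritical analogue of the next bound is due to Durrett and Tanaka [15]. We prove the finite-size form that we need.

**Lemma 3.** *For $q\ge q_c$ and $n\ge n_0$, we have $\rho_n^2\ge cw_n/n$.*

*Proof.* It suffices to take $q=q_c$. Put $W=w_n$ and use only the strip $0\le h\le4W$. A path *lands* when it first reaches $h=0$, and is then continued along a zigzag between heights $0$ and $-1$. Lemma 2 applies to landing paths. To see this, block the zigzag, delete the bonds that leave it, keep only its bond in the last step before column $T$, and let $T\to\infty$.

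Let $\Gamma$ be the highest landing path from the sites $0\le h\le2W$ of column $0$. By Lemma 1(d), $\Gamma(n)\ge3W$ with probability at least $c$. By Lemma 1(a), for a fixed large $K$ we may also require that $\Gamma$ lands by column $Kn$.

Consider a site at height $h\in(2W,3W]$. Let $\sigma_h$ be the probability that a landing path starts there. Let $p_h$ be the conditional probability that no such path rises above $h$.

Suppose $z$ is the first site of $\Gamma$ at height $h$. Given the bonds to the left of $z$, this says that a landing path starts at $z$ and none starts from a certain set of higher sites. By Lemma 2, reflected vertically, $\Gamma$ then stays at or below $h$ with probability at least $p_h$. Hence $P(\max\Gamma=h)\ge p_hP(\max\Gamma\ge h)$, and so $\sum_hp_h\le C$.

Next consider the last site of $\Gamma$ at height $h$. With probability at least $c$ it lies between columns $n$ and $Kn$. It is reached from column $0$, and its highest landing path does not rise above $h$. For a given site these two events are independent, so
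$$c\le Kn\,\rho_n\,\sigma_hp_h .$$
Finally, $\sigma_h\le C\rho_n$. A landing path either lasts $n$ columns, or meets every lengthwise crossing of the band $[W,2W]$ in the next $n$ columns, and in the second case Harris applies. Thus $p_h\ge c/(n\rho_n^2)$. Sum over the $W$ values of $h$. ∎

We now come to the central estimate. Lemma 2 alone would give it with $\epsilon=0$, which shows only that $\lambda$ does not vanish. We gain a power by summing over local modifications at many scales. Related strict inequalities are known for undirected percolation [16].

**Lemma 4.** *There is $\epsilon>0$ such that, if $q$ is critical up to $n\ge n_0$,*
$$\frac{d}{dq}E_qr_n\le \frac{Cn^{1-\epsilon}}{\rho_n^2}\le\frac{Cn^{2-\epsilon}}{w_n}.\tag{11}$$

*Proof.* The second inequality is Lemma 3. For the first, label the columns $-n_1,\dots,n_2$, with $n_1+n_2=n$. In column $0$, let $A_y$ be the set of sites reached from heights $\le y$ of the first column. Let $B_{y'}$ be the set of sites that reach heights $\ge y'$ of the last column. Write $A=A_\infty$ and $B=B_{-\infty}$, and define
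$$U_y=\{\max(A_y\cap B)=0\},\qquad L_{y'}=\{\min(A\cap B_{y'})=0\}.$$
The labels $y,y'$ run over the sites of their columns. Vertical translation invariance gives
$$\sum_yP(U_y)=\sum_{y'}P(L_{y'})=1.\tag{12}$$
If a blocked bond leaving the origin is pivotal for a connection from $h\le y$ to $h\ge y'$, then $A_y\cap B_{y'}=\{0\}$. Taking maxima and minima of paths shows that $U_y$ and $L_{y'}$ both occur. By Russo's formula,
$$\frac{d}{dq}Er_n\le C\sum_{n_1<n}I(n_1),\qquad I(n_1)=\sum_{y,y'}P(U_y\cap L_{y'}).\tag{13}$$

Suppose that $n$ is large and $n_1,n_2\ge\sqrt n$. Fix $\Lambda\ge8$ with $w_{\Lambda\ell}\ge10w_\ell$ for all $\ell\ge n_0$. Set
$$\ell_i=\ell_0\Lambda^i,\qquad W_i=K_0w_{\ell_i}.$$
We shall choose $K_0$, then an integer $k$, and then $\ell_0$ large enough for our uses of Lemma 1(d). Let $N$ be the largest integer with $8\ell_{N+k}\le\sqrt n$.

The *upper cluster* consists of the sites of $A_y$ above the origin and all sites reached from them. The *lower cluster* is grown in the same way from the sites of $A$ below the origin. The upper cluster is *present* at scale $i\le N$ if it contains a path from column $0$ to column $4\ell_i$ with $h\le W_{i+k}$ throughout. For the lower cluster we require $h\ge-W_{i+k}$. Let $U^*_y$ be the part of $U_y$ on which the upper cluster is absent at more than $N/4$ scales, and define $L^*_{y'}$ likewise.

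*(i) A gain between two walls.* For functions $a,b$ of the column, let $\Theta(a,b)$ be the probability of a path from the origin to column $n_2$ strictly between $a$ and $b$. Suppose that, for $j$ of the scales $i$, we have $a\ge-W_{i+k}$ and $b\le W_{i+k}$ on $[\ell_i,4\ell_i]$. We claim
$$\rho_{n_2}\Theta(a,b)\le(1+c_k)^{-j}\,\Theta(a,\infty)\,\Theta(-\infty,b).\tag{14}$$
We may assume $a<b$. For a subset $J$ of these scales, let $E_J$ be the following event, where $W=W_{i+k}$.

1. After the intervals $(2\ell_i,3\ell_i)$, $i\in J$, are removed from $[0,n_2]$, each remaining stretch is crossed by a path between the walls. The first of these paths starts at the origin.
2. For $i\in J$, the lanes $W\le\pm h\le2W$ are crossed lengthwise on $[\ell_i,4\ell_i]$. The band $|h|\le2W$ is crossed upward and downward on each of $[\ell_i,2\ell_i]$ and $[3\ell_i,4\ell_i]$.
3. For $i\in J$, no path crosses $[2\ell_i,3\ell_i]$ within $|h|<W$.

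Conditions 1 and 2 are increasing, and condition 3 involves other bonds. Lemma 1 and Harris give $P(E_J)\ge c_k^{|J|}\Theta(a,b)$. Conditions 1 and 3 make the events $E_J$ disjoint.

On $E_J$ there is a path from the origin that stays above $a$. It leaves each piece in condition 1 at the last meeting with the upward crossing, follows the upper lane, and descends until it first meets the next piece. The lower lanes similarly give a path below $b$. Summing over $J$,
$$(1+c_k)^j\,\Theta(a,b)\le P(\text{a path exists},\ \gamma>a,\ \pi<b).$$
Lemma 2 now gives (14).

*(ii) Separating the two clusters.* Condition on the bonds in $x\le0$, and denote this law by $P'$. Build the right half column by column from three independent copies of the disorder. Use the first for bonds leaving the upper cluster, the second for other bonds leaving the lower cluster, and the third elsewhere.

On $U_y\cap L_{y'}$ a path from the origin separates the clusters, so each grows in its own copy. The path lies in the third copy between two walls. The wall $b$ is the bottom of the upper cluster, with $b=\infty$ once that cluster dies. The wall $a$ is the top of the lower cluster, except that $a(n_2)=y'-1$.

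Thus $P'(U_y\cap L_{y'})$ is at most the mean of $\Theta(a,b)$ over two independent clusters, restricted as follows: the upper cluster misses the last column, and the lower one misses its sites $h\ge y'$. When $0\in A_y$, the corresponding means of $\Theta(-\infty,b)$ and $\Theta(a,\infty)$ over single clusters equal $P'(U_y)$ and $P'(L_{y'})$. Outside the starred events, both clusters are present at $N/2$ or more common scales. Dropping the labels, (14) gives
$$\rho_{n_2}P'(U\cap L)\le(1+c_k)^{-N/2}P'(U)P'(L)+P'(U^*)P'(L)+P'(U)P'(L^*).$$

We average this with Lemma 2, read from right to left and conditioned on $0\in A$. Both $P'(L)$ and $P'(L^*)$ are decreasing functions of $D=A\cap(-\infty,0)$. This set is determined by $\pi$ and the bonds below it.

Both $P'(U)$ and $P'(U^*)$ vanish unless $\pi(-n_1)\le y$, and are then decreasing functions of $A_y\cap(0,\infty)$. For fixed fresh bonds, this set shrinks when $\pi$ is lowered. So their means over the bonds above $\pi$ are decreasing functions of $\pi$.

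The two factors of each product are therefore negatively correlated. Summing with (12),
$$\rho_{n_1}\rho_{n_2}I\le(1+c_k)^{-N/2}+\sum_yP(U_y^*)+\sum_{y'}P(L^*_{y'}).\tag{15}$$
The same argument with $j=0$ gives $\rho_{n_1}\rho_{n_2}I\le1$ for all $n_1,n_2$.

*(iii) Absence is rare.* We show that $\sum_yP(U_y^*)\le Cn^{-c}$. The idea is that, where the upper cluster is absent, the path from the origin pays an extra, independent cost to survive.

Call scale $i$ *tame* if neither of the boxes $|x|\le4\ell_i$, $W_i/4\le\pm h\le W_i/2$ is crossed upward or downward. At a tame scale, every path through the origin has $|h|<W_i/2$ for $|x|\le4\ell_i$. Different scales are tame independently, and each fails with probability at most $Ce^{-cK_0}$.

For large $n$ we have $N\ge k$ and $N\ge\log n/(3\log\Lambda)$. We can therefore fix $K_0$, independently of $k$, so that more than $N/16$ of the scales $1,\dots,N+k$ fail with probability at most $n^{-4}$. The event $U_y$ requires $y\ge-n$, and forbids a lengthwise crossing in $0<h\le y$. Hence $P(U_y)\le Ce^{-cy/n}$, and these exceptional configurations contribute $O(n^{-2})$ to the sum. In the estimates leading to (17), constants do not depend on $k$.

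In every other configuration of $U_y^*$, there are at least $N/8$ absent scales $i$ with $i$ and $i+k$ both tame. Choose a set $J$ of $j=\lfloor N/16k\rfloor$ of them, spaced more than $k$ apart. There are at most $(Ck)^j$ possible sets. Fix one, and call the elements of $J\cup(J+k)$ *cuts*.

Take two consecutive cuts, with sizes $(\ell,W)$ and $(\ell',W')$. Call the pair *short* if it is $(i,i+k)$ with $i\in J$, and *long* otherwise. Put $\ell^+=4\ell$ for a short pair and $\ell^+=\ell'$ for a long pair. Let $Q=[-2\ell,2\ell]\times[-W,W]$. Let $G$ be the following event.

- There are paths $\xi^-$ on $[-\ell',-\ell]$ and $\xi^+$ on $[\ell,\ell^+]$. They satisfy $|h|<W'/2$, and $|h|<W/2$ where $|x|\le2\ell$.
- They admit no *bypass*. A bypass is a path within $|h|\le W'$ that leaves $\xi^-$ and passes strictly above $Q$. It then joins $\xi^+$ (long pair) or reaches column $4\ell$ (short pair).

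Our configuration lies in $G$, with $\xi^\pm$ taken from a path through the origin that witnesses $U_y$. A bypass would contradict $U_y$ for a long pair, and absence for a short pair. We claim
$$P(G)\le CW/W'.\tag{16}$$

Given the bonds outside $Q$, the event $G$ is increasing. Add a lengthwise crossing of $Q$, and upward and downward crossings of its two parts $\ell\le\pm x\le2\ell$. These join $\xi^-$ to $\xi^+$. By Harris, $P(G)\le CP(G')$, where $G'$ asks for a single path on $[-\ell',\ell^+]$, within $|h|<W'/2$, that runs lengthwise through $Q$ and has no bypass.

Translate $G'$ vertically by the multiples of $4W$ in $[0,W'/2]$. Suppose two translates occur. The upper path is then strictly above the lower one on all of $x\le0$ or on all of $x\ge0$, since otherwise it contains a bypass. For a short pair the first alternative must hold.

Let $M_\pm$ be the maximal numbers of disjoint lengthwise crossings of the two halves of $[-\ell',\ell']\times[-W',W']$. For a short pair at most $M_-$ translates occur. For a long pair, label each path by the lengths of the longest strictly ordered sequences ending with it in the two halves. Distinct paths get distinct labels, so at most $M_-M_+$ translates occur. The $M_\pm$ are independent, and have bounded means by Lemma 1(a) and BK. There are at least $W'/8W$ translates, so (16) follows.

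Below the first cut, the same count with $Q$ reduced to the origin gives probability at most $C/W_{\rm first}$.

Above the last cut, define $G_y$ by letting $\xi^-$ start at $h\le y$ in the first column and $\xi^+$ end in the last column. Forbid every path with such endpoints that passes above $Q$. After joining $\xi^\pm$ as before, the events obtained by moving $Q$ by multiples of $4W$ at fixed $y$ are mutually exclusive. Hence $\sum_yP(G_y)\le CW_{\rm last}$.

Each short pair also requires a path from column $4\ell$, at a height $|h|<W/2$, to column $\ell'$, within $|h|\le W'$. An intermediate scale $i'$ stops this path if it is tame and $[\ell_{i'},2\ell_{i'}]\times[-W_{i'}/2,W_{i'}/2]$ has no lengthwise crossing. These obstructions are independent, and each has probability at least $c$. So the path exists with probability at most $(1-c)^{k-1}$.

The events $G$, the two end events and these additional paths use disjoint sets of bonds. The ratios in (16) telescope, and therefore
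$$\sum_yP(U_y^*)\le O(n^{-2})+(Ck)^j\,C^{2j+1}(1-c)^{(k-1)j}.\tag{17}$$
Fix $k$ so large that the last term is at most $C2^{-j}$. This is a negative power of $n$. The argument for $L^*_{y'}$ is the vertical mirror image, with the label placed in the last column.

Equation (15) now gives $I\le Cn^{-\epsilon}/\rho_n^2$ for some $\epsilon\in(0,1/2)$. The remaining $O(\sqrt n)$ terms of (13), and bounded values of $n$, are covered by $I\le\rho_n^{-2}$. ∎

We now integrate (11). Choose $C_1$ with $E_{q_c}r_n+c_1w_n<C_1w_n$ for all $n\ge n_0$. Given $0<m\le1$, let $n\ge n_0$ be the first integer with $C_1w_n\le mn$. By Lemma 1(c) it exists, and $w_\ell/\ell\ge cm$ for $n_0\le\ell\le n$.

Let $q^*$ be the largest $q\le1-F_c/2$ that is critical up to $n$. Unless $q^*=1-F_c/2$, equality holds in (10) for some $\ell$. Then (11) gives
$$q^*-q_c\ge cw_\ell^2/\ell^{2-\epsilon}\ge c(w_\ell/\ell)^{2-\epsilon}.$$
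In either case,
$$q^*-q_c\ge cm^{2-\epsilon},\qquad E_{q^*}r_n<mn.\tag{18}$$
This proves (8).

Next we pass from the threshold to the velocity. A *chain* is a sequence of cells in which each step moves to a neighboring column, either one unit down, or one unit up through an unblocked bond. By (4), wetness spreads along chains at one step per unit time or faster.

A cell is *active* at the time when it becomes a top cell. Tracing (4) backward, every active cell ends a chain of cells that were active at successive times. The restart argument below adapts Durrett's proof that the edge speed grows at least linearly in $q$ [10].

**Lemma 5.** *Suppose that $Er_n<mn$ at a force $F_0\ge F_c/2$. Then $v^-(m,F)\ge\frac14F_c(F-F_0)$ for $F_0<F<1$.*

*Proof.* Run (4) on the columns $0,\dots,n$ alone. Call the heights $H$, and start from $H(0,0)=-1$ with all other columns dry.

The interface never passes a path that crosses these columns from a height $\ge0$. It therefore stops, and the number of updates has an exponential tail, locally uniformly in $F<1$. This justifies the differentiations below. In the final state $H+1$ is itself such a path. By reflection, $E[H(n,\infty)+1]\ge-Er_n$.

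For $0\le u\le1/4$, put
$$Y=\max_t\,[H(n,t)+1-ut],$$
and let $\tau$ be the first maximizing time. We claim
$$\partial_FEY\ge\tfrac14F_c\,E\tau\qquad(F\ge F_c/2).\tag{19}$$

Condition on the evolution up to time $s$, and let $\Omega_s$ be the wet set. The bonds of the currently active cells and of the cells outside $\Omega_s$ have not been examined.

For an active cell $z$, consider the chains that leave $z$ at time $s$, then stay outside $\Omega_s$, and end at a cell $(n,h)$ at a time $t>s$. Let $Z(z)$ be the largest value of $h+1-ut$ among them. Then $Y=\max(Y_s,\max_zZ(z))$, where $Y_s$ is the maximum over $t\le s$.

Define $Z'(z)$ in the same way, with $z$ and $\Omega_s$ raised by $2$ and with starting time $s+2$. It too depends only on unexamined bonds. So the family $Z'$ has the conditional law of $Z+2-2u$.

For each cell $z$, fix a two-step upward route from $z$ to the cell two units above it. Let $Y^z$ be the value of $Y$ when the two bonds of this route are unblocked. If $z$ is active at time $s$, monotonicity gives $Y^z\ge\max(Y,Z'(z))$. Hence
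$$E\sum_{z\text{ active at }s}(Y^z-Y)\ \ge\ E\bigl[\max(Y_s,\max_zZ'(z))-Y\bigr]\ \ge\ (2-2u)P(\tau>s).$$
Each cell is active at most once. Summing over $s$ gives $\sum_zE(Y^z-Y)\ge(2-2u)E\tau$.

Let $\Delta_e\ge0$ be the change in $Y$ when the bond $e$ goes from blocked to unblocked. If $e$ and $e'$ are the first and second bonds of the route from $z$, then
$$E(Y^z-Y)\le E\Delta_e+F^{-1}E\Delta_{e'} .$$
A bond plays each role for at most one cell, and $\partial_FEY=\sum_eE\Delta_e$. Therefore $\partial_FEY\ge(2-2u)\frac{F}{1+F}E\tau$, which implies (19).

Increasing $u$ by $\delta$ lowers $Y$ by at most $\delta\tau$. So $EY$ does not decrease along the line $u=\frac14F_c(F-F_0)$. At $F_0$ it exceeds $-mn$. Along the whole line, then,
$$E[H(n,\tau)+1]+mn>uE\tau .$$

Restart from the cell reached at time $\tau$, and repeat in successive strips of $n$ columns. The strips share no bonds, so the height gains and durations are independent and identically distributed. The tilted interface lies above this process. Take $x=n\lfloor(1-\delta)t/E\tau\rfloor$. The law of large numbers gives $h(x,t)+mx\ge(1-2\delta)ut$ with probability tending to one, and this quantity is always at least $-2$.

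By translation invariance and monotonicity, $E[h(x,t)+mx]$ differs from $Eh(0,t)$ by a bounded amount. Thus $v^-\ge u$. ∎

Applying Lemma 5 with $F_0=1-q^*$ from (18) proves (5). Negative tilts follow by reflection.

Finally we prove (6). Since $v^+\le1$, we may assume that $f$ is small. Take $n=\lfloor cf^{-1/2}\rfloor$ with $c$ small. A box $2n\times w_n$ has $O(n^2)$ bonds, so coupling with $q_c$ shows that it is still crossed lengthwise with probability bounded below. A chain cannot pass upward through such a crossing. Stacking boxes, a given cell starts a chain of at most $n$ steps that gains height $g$ with probability at most $Ce^{-cg/w_n}$.

The top cell of column $0$ at time $t$ ends a chain of at most $t$ steps from the flat initial interface. Its cells are distinct, and hence so are the bonds of its upward steps. Cut it into $\lceil t/n\rceil$ pieces of at most $n$ steps, each with at most $(2n+1)^2$ possible displacements. The BK inequality gives
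$$P(h(0,t)=h)\le(Cn^2)^{\lceil t/n\rceil}e^{-ch/w_n}.$$
Therefore $v^+(0,F)\le Cw_n\log n/n$. By Lemma 1(c), this is at most $Cf^{\kappa_0/3}$. The theorem is proved.

Table I compares our bounds with the numerical picture. Reference [3] proposed the scaling form $v\sim f^\theta g(m^2/f^{\theta+\phi})$, which implies $v(m,F_c)\sim|m|^{2\theta/(\theta+\phi)}$. If that form holds, the theorem forces $\phi\ge\epsilon\theta/(2-\epsilon)>0$. Equation (7) needs no such assumption. It shows that the criterion of Ref. [3] rigorously separates the model (4) from tilt-invariant growth, for which $\lambda=0$.

The exponents $\epsilon$ and $\kappa$ are not explicit. Our $\lambda$ is a difference quotient at a tilt that vanishes with $f$, and we do not show that $v$ has a second derivative at $m=0$. The site models simulated in Ref. [3], and higher dimensions, are not covered.

**TABLE I.** Exponents in $(1+1)$ dimension. The estimates are taken from, or inferred by scaling from, Refs. [3,5]. The threshold at tilt $m$ is $F_c(m)=\inf\{F:v^-(m,F)>0\}$.

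| Quantity | Estimate | Proved for the model (4) |
|---|---|---|
| $F_c-F_c(m)$, $m>0$ | $m^{1.6}$ | $\ge cm^{2-\epsilon}$ |
| $v(m,F_c)$, $m>0$ | about $m$ | $\ge cm^{2-\epsilon}$ |
| $v_0$ | $f^{0.64}$ | $\le Cf^{\kappa}$ |
| $\lambda$ | $f^{-0.64}$ | $\ge cf^{-\kappa\epsilon/(2-\epsilon)}$ at $m=m_f$ |

---

[1] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] J. Krug and H. Spohn, Phys. Rev. Lett. **64**, 2332 (1990).

[3] L. A. N. Amaral, A.-L. Barabási and H. E. Stanley, Phys. Rev. Lett. **73**, 62 (1994).

[4] L.-H. Tang and H. Leschhorn, Phys. Rev. A **45**, R8309 (1992); S. V. Buldyrev *et al.*, *ibid.* **45**, R8313 (1992).

[5] L.-H. Tang, M. Kardar and D. Dhar, Phys. Rev. Lett. **74**, 920 (1995).

[6] L. A. N. Amaral, A.-L. Barabási, H. A. Makse and H. E. Stanley, arXiv:cond-mat/9506091; P. Le Doussal and K. J. Wiese, arXiv:cond-mat/0208204; G. Mukerjee, J. A. Bonachela, M. A. Muñoz and K. J. Wiese, arXiv:2207.08341; G. Mukerjee and K. J. Wiese, arXiv:2207.09037.

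[7] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Electron. Commun. Probab. **15**, 14 (2010); T. Bodineau and A. Teixeira, Commun. Math. Phys. **334**, 843 (2015).

[8] A. Drewitz, M. Scheutzow and M. Wilke-Berenguer, arXiv:1504.05405.

[9] D. Dhar, M. Barma and M. K. Phani, Phys. Rev. Lett. **47**, 1238 (1981).

[10] R. Durrett, Ann. Probab. **12**, 999 (1984).

[11] H. Duminil-Copin, V. Tassion and A. Teixeira, Probab. Theory Relat. Fields **171**, 685 (2018); arXiv:1610.10018.

[12] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[13] M. Spece, arXiv:2612.47192, Secs. 3 and 4.1.

[14] J. van den Berg, O. Häggström and J. Kahn, *Proof of a conjecture of N. Konno for the 1D contact process*, arXiv:math/0608216, Sec. 3.1.

[15] R. Durrett and N. I. Tanaka, J. Stat. Phys. **55**, 981 (1989).

[16] V. Beffara and P. Nolin, Ann. Probab. **39**, 1286 (2011); R. R. Radhakrishnan and V. Tassion, arXiv:2410.23250.
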